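\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{Def}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\act}{\triangleright}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\sP}{\mathsf P}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Property (T) for quantum symmetric spaces of equal rank}
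\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a noncompact simple Lie group with a compact Cartan subgroup, not locally isomorphic to $SO(2n,1)$ or $SU(n,1)$. We prove a $q$-analogue of Kazhdan's property (T) for $G$, for every $0<q<1$. We obtain a spectral gap inequality for a Laplace operator of the quantized real form, and we show that this operator is essentially self-adjoint in the modules attached to equivariant bimodules over the quantized compact dual symmetric space. Consequently, equivariant unital completely positive maps on that space which converge pointwise to the identity converge in norm.
\end{abstract}

\maketitle

\section{Introduction}
Much of the harmonic analysis on a noncompact simple Lie group concerns the spectrum of the Casimir operator. For a tensor product of two principal series of $SU(1,1)$, its spectral decomposition is Neretin's vector-valued Jacobi transform \cite{Ne}. Groenevelt \cite{Gr} found the $q$-analogue, which belongs to $U_q(\mathfrak{su}(1,1))$. For real parameters his operator can have an eigenvalue $\gamma+\gamma^{-1}$ with $\gamma^2$ anywhere in $(q,1)$. These are the values of the Casimir operator on the complementary series, and they accumulate at its value on the trivial representation.

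For most simple Lie groups there is a gap instead. By the theorems of Kazhdan \cite{Kaz} and Kostant \cite{Ko}, the trivial representation is isolated in the unitary dual unless the group is locally $SO(n,1)$ or $SU(n,1)$. This is property (T). Arano \cite{Ar1}, \cite{Ar2} proved it for the $q$-deformations of the \emph{complex} simple groups of higher rank, and his work led to new subfactors with property (T) \cite{PV}; see also \cite{VV}. We know of no corresponding result for a noncompact \emph{real} form. The classical proofs do not carry over directly. The quantized algebra has no evident subgroups like $SL_2(\R)\ltimes\R^2$, in general it has no quadratic Casimir element, and the maximal compact subalgebra need not give a Hopf subalgebra.

In this paper we prove property (T) for the $q$-deformations of all simple real forms of equal rank that have it classically. These include $\mathfrak{su}(p,r)$ with $p,r\ge2$, the real forms of $E_7$, $E_8$, $F_4$ and $G_2$, and the rank one algebras $\mathfrak{sp}(n,1)$, $n\ge2$. In the spirit of De Commer \cite{DC13}, \cite{DC24}, we approach the noncompact group through its compact dual symmetric space. The quantization of this space is a von Neumann algebra $M$ with an ergodic action of a compact quantum group $K_q$, and equivariant bimodules over $M$ take the place of unitary representations. We exhibit a minimal projection $e\in M$ and a constant $C$ such that
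\[
\|\Phi-\id\|_{cb}\le C\,\|e-e\Phi(e)e\|
\]
for every equivariant normal unital completely positive map $\Phi$ on $M$, see Theorem \ref{thm:cp}. This is property (T) in the multiplier form used in \cite{PV}, \cite{JP}. In particular $M$ carries no invariant Brownian motion: every equivariant Markov semigroup on $M$ has a bounded generator. We do not treat real forms of unequal rank, and we do not prove that property (T) fails for the two excluded families.

Several ideas come from earlier work. The construction of $M$ from a highest weight module is due to De Commer \cite{DC13}, who carried it out for the Hermitian forms. So is the idea of recovering a noncompact quantum group from a compact one acting on type I factors. For general quantum symmetric spaces and their invariant states see \cite{DCM}, \cite{DC20}. Inequalities of the form $L^2\ge\delta L$ go back to Bochner's method as used by Matsushima \cite{Ma}; compare Ozawa \cite{Oz}. Our use of angles between subspaces and of a positive definite cosine matrix follows Dymara and Januszkiewicz \cite{DJ} and Kassabov \cite{Kas}. The two main new steps are a rank two identity, which extracts the angles from the quantum Serre relations, and a self-adjointness theorem, which turns the algebraic inequality into a spectral gap.

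The paper is organized as follows. In Section \ref{sec2} we introduce the Laplace operator $L$ and prove the gap inequality. In Section \ref{sec3} we construct $M$ and $e$. In Section \ref{sec4} we attach a unitary module to each equivariant bimodule, and we show that $L$ is essentially self-adjoint in it. Section \ref{sec5} contains the main theorems. A positivity statement needed in Section \ref{sec3} is proved in the appendix.\\

\textit{Notations}.
We fix $q\in(0,1)$ and a complex simple Lie algebra $\g$, with simply connected compact group $K$, root system $R$, simple roots $\al_i$ ($i\in I$), Weyl group $W$, root lattice $Q$, weight lattice $P$ and Weyl vector $\rho$. We expand weights as $\mu=\sum\mu_i\al_i$, and we put
\[
a_{ij}=(\al_i^\vee,\al_j),\qquad q_i=q^{(\al_i,\al_i)/2},\qquad [n]_i=\frac{q_i^n-q_i^{-n}}{q_i-q_i^{-1}}.
\]
The algebra $U=U_q(\g)$ has generators $E_i$, $F_i$ and $K_\mu$ ($\mu\in P$), with $K_i=K_{\al_i}$. They satisfy the usual relations, including $K_\mu E_i=q^{(\mu,\al_i)}E_iK_\mu$, $[E_i,F_j]=\delta_{ij}(K_i-K_i^{-1})/(q_i-q_i^{-1})$ and the quantum Serre relations. It is a Hopf $*$-algebra with antipode $S$ and counit $\eps$, in which the $K_\mu$ are self-adjoint and group-like, $E_i^*=F_iK_i$, and
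\begin{equation}\label{eq:coprod}
\Delta(X)=X\otimes1+K_i\otimes X,\qquad S(X)=-K_i^{-1}X,\qquad X\in\{E_i,E_i^*\}.
\end{equation}
The adjoint action is $u\act x=u_{(1)}xS(u_{(2)})$. We put $\sigma(x)=K_{-2\rho}\act x$, so that $\sigma=S^2$ on $U$. The compact quantum group $K_q$ has coordinate algebra $\mathcal O(K_q)$, and its Haar state $h$ is faithful on $L^\infty(K_q)$. For these standard notions and for the universal $R$-matrix we refer to \cite{KS}, \cite{NT}. Inner products are linear in the second variable, and $\dagger$ denotes the adjoint of an operator.

\section{The Laplace operator}\label{sec2}
In this section we prove a spectral gap inequality that holds in every unitary module of the quantized real form.

\subsection{Unitary modules}
We fix a node $m\in I$ and put
\[
J=I\setminus\{m\},\qquad \tau(\mu)=\exp(\pi\sqrt{-1}\,\mu_m),\quad\mu\in P.
\]
So $\tau(\al_m)=-1$, and $\tau(\al_j)=1$ for $j\in J$. Let $\g_m$ be the real form of equal rank whose Vogan diagram has $m$ as its only painted node. Let $U_J\subset U$ be generated by all $K_\mu$ and the $E_j,F_j$ with $j\in J$.

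\begin{Def}
The node $m$ is admissible if $a_{mj}\ge-1$ for all $j$, and $m$ is not an end node of a diagram of type $A_n$, $n\ge1$.
\end{Def}

\begin{lem}\label{lem:nodes}
\textnormal{(a)} Every noncompact simple real form of equal rank, other than $\mathfrak{so}(2n,1)$ and $\mathfrak{su}(n,1)$, is isomorphic to $\g_m$ for an admissible $m$.

\textnormal{(b)} If $m$ is admissible, there is a root $\mu$ with $\mu_m=1$ and $(\mu,\al_m)=0$.
\end{lem}
\begin{proof}
By the Borel--de Siebenthal classification \cite[Ch.VI]{Kn}, each such form is $\g_m$ for a node with coefficient $1$ or $2$ in the highest root. The inadmissible nodes of this kind are the end nodes of $A_n$, the short node of $B_n$, and the node $n-1$ of $C_n$, $n\ge3$. They give $\mathfrak{su}(n,1)$, $\mathfrak{so}(2n,1)$ and $\mathfrak{sp}(n-1,1)$. The last algebra also comes from the first node of $C_n$, which is admissible. This proves (a).

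If $m$ has two neighbours $j,k$, take $\mu=\al_j+\al_m+\al_k$. In type $G_2$ take $\mu=\al_m+2\al_j$. In the remaining cases $m$ is the first node of a subdiagram of type $B_k$ ($k\ge2$), $C_k$ ($k\ge3$) or $D_k$ ($k\ge4$). In standard coordinates $\al_m=\epsilon_1-\epsilon_2$, and we take $\mu=\epsilon_1+\epsilon_2$.
\end{proof}

\begin{Def}\label{def:unitary}
A unitary $U_q(\g_m)$-module is a $U$-module $\cD$ with an inner product, such that $\cD$ is the orthogonal sum of weight spaces $\cD_\nu$ $(\nu\in P)$ on which $K_\mu=q^{(\mu,\nu)}$, the algebra $U_J$ acts locally finitely, and the adjoint of $E_i$ is $\tau(\al_i)E_i^*$.
\end{Def}

On such a module we use the operators $x_i=K_i^{-1/2}E_i$ and $y_i=F_iK_i^{1/2}$. They satisfy the same commutation and Serre relations as $E_i$ and $F_i$, and $x_i^\dagger=\tau(\al_i)y_i$. Hence
\begin{equation}\label{eq:norm}
\|x_iw\|^2=\|y_iw\|^2-\tau(\al_i)\,[(\nu,\al_i^\vee)]_i\,\|w\|^2,\qquad w\in\cD_\nu.
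\end{equation}
Let $\Pi$ be the orthogonal projection onto the $U_J$-invariant vectors. These have weight zero. We define the Laplace operator by
\[
L=\Pi\,x_m^\dagger x_m:\Pi\cD\to\Pi\cD.
\]
It is symmetric, and $\ip{\xi}{L\xi}=\|x_m\xi\|^2=\|y_m\xi\|^2$.

\subsection{Angles}
For $j\in J$ let $\Pi_j$ be the orthogonal projection of $\cD_0$ onto $\cD_0\cap\ker x_j=\cD_0\cap\ker y_j$, and let $\Pi_j^\perp=1-\Pi_j$. For distinct $j,k\in I$ put $c_{jk}=\frac12\sqrt{a_{jk}a_{kj}}$. The matrix $\mathbf A$ with diagonal entries $1$ and off-diagonal entries $-c_{jk}$ is the Gram matrix of the normalized simple roots, so it is positive definite.

\begin{lem}\label{lem:ranktwo}
Let $j\in J$ and $k\in I$ with $a_{kj}\in\{0,-1\}$. If $\xi\in\Pi_j\cD_0$ and $z=y_kx_k\xi$, then $\|\Pi_j^\perp z\|\le c_{jk}\|z\|$.
\end{lem}
\begin{proof}
If $a_{kj}=0$, then $x_jz=0$. Let $a_{kj}=-1$ and $n=-a_{jk}$, so that $q_k=q_j^n$. Put $v=x_k\xi$ and $\tau_k=\tau(\al_k)$. The vectors $v$ and $x_kv$ are killed by $y_j$, and $y_kx_jv=x_jz$. Therefore \eqref{eq:norm} gives $\|x_jv\|^2=[n]_j\|v\|^2$ and
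\[
\begin{split}
\|x_jx_kv\|^2&=[2n]_j\|x_kv\|^2=[2n]_j\big(\|z\|^2-\tau_k[2]_k\|v\|^2\big),\\
\|x_kx_jv\|^2&=\|x_jz\|^2-\tau_k[n]_j\|v\|^2.
\end{split}
\]
Applying the Serre relation $x_k^2x_j-[2]_kx_kx_jx_k+x_jx_k^2=0$ to $\xi$ gives $x_jx_kv=[2]_kx_kx_jv$. We compare norms. Since $[2n]_j=[n]_j[2]_k$, the terms with $\|v\|^2$ cancel, and
\begin{equation}\label{eq:ranktwo}
[2]_k\,\|x_jz\|^2=[n]_j\,\|z\|^2 .
\end{equation}
On $\cD_0$ the eigenvalues of $y_jx_j$ have the form $[l]_j[l+1]_j$ with $l=0,1,2,\ldots$. So $\|x_jz\|^2\ge[2]_j\|\Pi_j^\perp z\|^2\ge2\|\Pi_j^\perp z\|^2$. Finally $[n]_j\le\frac n2[2]_k$, and we obtain $\|\Pi_j^\perp z\|^2\le\frac n4\|z\|^2$.
\end{proof}

The same identity controls the angle between the subspaces belonging to two compact nodes.

\begin{lem}\label{lem:angle}
For distinct $j,k\in J$ and $\zeta\in\cD_0$,
\[
\mathrm{Re}\,\ip{\Pi_j^\perp\zeta}{\Pi_k^\perp\zeta}\ge-c_{jk}\|\Pi_j^\perp\zeta\|\,\|\Pi_k^\perp\zeta\|.
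\]
\end{lem}
\begin{proof}
By symmetry we may assume $a_{kj}\in\{0,-1\}$. We work in the zero weight space $N$ of a finite dimensional $U_J$-submodule containing $\zeta$, and we put $N_j=\Pi_jN$, $N_k=\Pi_kN$. The operator $y_kx_k$ on $N$ is positive with kernel $N_k$. So its compression to $N_j$ has range $N_j\ominus(N_j\cap N_k)$.

Let $w\ne0$ be in this range. Then $w=\Pi_jz$, where $z=y_kx_k\xi$ and $\xi\in N_j$. By Lemma \ref{lem:ranktwo} the sine of the angle between $w$ and $z$ is at most $c_{jk}$. As $z\perp N_k$,
\[
\|\Pi_kw\|\le\mathrm{dist}(w,\C z)\le c_{jk}\|w\|.
\]
Now decompose $N$ into orthogonal blocks that are irreducible for the pair $\Pi_j,\Pi_k$. These have dimension one or two. A one-dimensional block contributes a nonnegative term to $\ip{\Pi_j^\perp\zeta}{\Pi_k^\perp\zeta}$. In a two-dimensional block the ranges of $\Pi_j$ and $\Pi_k$ are lines whose angle has cosine at most $c_{jk}$, and the same holds for their orthogonal complements. We sum over the blocks and use the Cauchy--Schwarz inequality.
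\end{proof}

\subsection{The gap inequality}

\begin{prop}\label{prop:elliptic}
Let $m$ be admissible, and let $a>0$ be the smallest eigenvalue of $\mathbf A$. If $\xi\in\Pi\cD$ and $z=y_mx_m\xi$, then $\|\Pi z\|^2\ge a\|z\|^2$.
\end{prop}
\begin{proof}
Let $N$ be the zero weight space of the finite dimensional module $U_Jz$. The positive operator $\sum_{j\in J}\Pi_j^\perp$ on $N$ has kernel $\Pi N$. Hence $z-\Pi z=\sum_{j\in J}\Pi_j^\perp\zeta$ for some $\zeta\in N$. Put $r=\|z-\Pi z\|$, $n_m=\|z\|$, and $n_j=\|\Pi_j^\perp\zeta\|$ for $j\in J$. Lemmas \ref{lem:angle} and \ref{lem:ranktwo} give, respectively,
\[
r^2\ge\sum_{j,k\in J}\mathbf A_{jk}n_jn_k,\qquad
r^2=\sum_{j\in J}\ip{\Pi_j^\perp z}{\Pi_j^\perp\zeta}\le\sum_{j\in J}c_{jm}n_mn_j.
\]
It follows that
\[
a\|z\|^2\le\sum_{j,k\in I}\mathbf A_{jk}n_jn_k\le\|z\|^2-2r^2+r^2=\|\Pi z\|^2.\qedhere
\]
\end{proof}

\begin{thm}\label{thm:gap}
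Let $m$ be admissible. There is a $\delta>0$, depending only on $\g$, $m$ and $q$, such that in every unitary $U_q(\g_m)$-module
\[
\|L\xi\|^2\ge\delta\,\ip{\xi}{L\xi},\qquad\xi\in\Pi\cD.
\]
\end{thm}
\begin{proof}
Put $v=x_m\xi$ and $z=y_mv$, so that $L\xi=-\Pi z$ and $\ip{\xi}{L\xi}=\|v\|^2$. By Proposition \ref{prop:elliptic} it suffices to bound $\|v\|$ by a constant times $\|z\|$.

We may assume $v\neq0$. Then $U_Jv$ is the irreducible module with lowest weight $\al_m$. As in the classical case, its weights are the roots $\beta$ with $\beta_m=1$. Let $\mu$ be as in Lemma \ref{lem:nodes}(b). There is a multiple $X$ of a monomial in the $x_j$, $j\in J$, independent of $\cD$ and $\xi$, such that $Xv$ has weight $\mu$ and $X^\dagger Xv=v$. Since $X$ commutes with $y_m$, and $X^\dagger$ with $x_m$,
\[
x_mv=X^\dagger x_mXv,\qquad y_mXv=Xz .
\]
Moreover $\|x_mXv\|=\|y_mXv\|$ by \eqref{eq:norm}, because $(\mu,\al_m)=0$.

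By the Serre relations, $Y=U_J\act E_m+U_J\act E_m^*$ is finite dimensional. The vectors $z$ and $x_mXv$ lie in the image of the $U_J$-linear map $Y\otimes Y\to\cD$, $b\otimes b'\mapsto bb'\xi$. On this image $X$ and $X^\dagger$ are bounded by a constant $C$ that depends only on the irreducible constituents of $Y\otimes Y$. Using \eqref{eq:norm} once more,
\[
[2]_m\|v\|^2\le\|x_mv\|^2\le C^2\|x_mXv\|^2=C^2\|Xz\|^2\le C^4\|z\|^2.\qedhere
\]
\end{proof}

\begin{rem}
If $L$ is essentially self-adjoint, the theorem places its spectrum in $\{0\}\cup[\delta,\infty)$. The inequality alone does not give this for an arbitrary self-adjoint extension. Already for $U_q(\mathfrak{su}(1,1))$ one meets Casimir operators that need a boundary condition, such as the condition at the origin in \cite{Gr}. This is the reason for Section \ref{sec4}.
\end{rem}

\section{Quantum symmetric spaces}\label{sec3}
We regard $\tau$ as an element of the maximal torus of $K$. Its conjugacy class is the compact symmetric space dual to $\g_m$. In this section we quantize it by the method of \cite{DC13}. The node $m$ is arbitrary here.

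\subsection{A highest weight module}
Let $R_\tau=\{\al\in R\mid\tau(\al)=1\}$, with positive system $R_\tau^+=R_\tau\cap R^+$ and Weyl group $W_\tau$. The set $W^1=\{w\in W\mid wR_\tau^+\subset R^+\}$ is a set of representatives for $W/W_\tau$. Since $K$ is simply connected, $W_\tau$ is the stabilizer of $\tau$ in $W$.

We fix $\kappa\in P\otimes\R$ such that $(\kappa,\beta^\vee)=1$ for all simple roots $\beta$ of $R_\tau^+$. The half sum of $R_\tau^+$ is such a weight, and for Hermitian $\g_m$ there is a one-parameter family. Put
\[
t_0(\mu)=\tau(\mu)q^{-2(\mu,\kappa)},\qquad k(\mu)=\exp(-\tfrac12\pi\sqrt{-1}\,\mu_m)\,q^{(\mu,\kappa-\rho)}.
\]
Let $V$ be the irreducible $U$-module generated by a vector $o$ with $E_io=0$ and $K_\mu o=k(\mu)o$. For $j\in J$ we have $k(\al_j)=1$, and hence $E_j^*o=0$. The following proposition is proved in the appendix; the Hermitian case is in \cite{DC13}.

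\begin{prop}\label{prop:unitary}
There is an inner product on $V$ with $\|o\|=1$, $E_i^\dagger=E_i^*$ and $K_\mu^\dagger=\tau(\mu)K_\mu$.
\end{prop}

Let $H$ be the completion of $V$. For $X\in\{E_i,E_i^*\}$ we have $X\act x=Xx-(K_i\act x)X$. From this one checks on generators that
\begin{equation}\label{eq:star}
(u\act x)^\dagger=S(u)^*\act x^\dagger,\qquad u\in U,
\end{equation}
for every operator $x$ on $V$ that has an adjoint on $V$.

\subsection{The algebra and its invariant state}
For $\la\in P^+$ let $(\pi_\la,V_\la)$ be the finite dimensional irreducible $*$-representation of $U$ with highest weight $\la$, and let $\chi_\la$ be the classical character. With the universal $R$-matrix $\mathcal R$ we define
\[
T_\la=(\pi_\la\otimes\id)(\mathcal R),\qquad Z_\la=T_\la^*T_\la=(\pi_\la\otimes\id)(\mathcal R_{21}\mathcal R)\in\mathrm{End}(V_\la)\otimes U.
\]
We have $T_\la=(\sum_\mu p_\mu\otimes K_{-\mu})N_\la$. Here the $p_\mu$ are the weight projections, and $N_\la$ is upper unitriangular with entries in the algebra generated by the $E_i^*$. In particular, the entry of $Z_\la$ at the highest weight vector is
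\[
D_\la=K_{-2\la}.
\]
The defining properties of $\mathcal R$ show that $Z_\la$ commutes with $(\pi_\la\otimes\id)\Delta(U)$, and they give
\begin{equation}\label{eq:Z}
u\act Z_\la=\pi_\la(S(u_{(1)}))Z_\la\pi_\la(u_{(2)}),\qquad(\id\otimes\Delta)Z_\la=T_{\la,12}^*Z_{\la,13}T_{\la,12},
\end{equation}
where $u$ acts on the entries. By the first identity, the partial traces $\Tr(\pi_\la(K_{2\rho})Z_\la^n)$ are central. For $n=1$ the value on $V$ is $\chi_\la(t_0)$. This is the usual formula for the Harish-Chandra image; it follows by evaluating on the lowest weight vectors of the finite dimensional modules.

Let $\tilde B\subset U$ be the algebra generated by the entries of all $Z_\la$, and let $B$ be its image in $\mathrm{End}(V)$. By \eqref{eq:Z}, $B$ is a locally finite $U$-module algebra and $\Delta(\tilde B)\subset U\otimes\tilde B$. On $V_\la\otimes V$ we have $Z_\la^\dagger=\tau(\la)^{-2}Z_\la$, so $B$ is closed under adjoints. Also $\Tr(\pi_\la(K_{2\rho})Z_\la^\dagger Z_\la)$ is a scalar, so $B$ consists of bounded operators.

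An invariant element of $B$ commutes with $U$, so it is a scalar. Let $\om:B\to\C$ be the projection onto the invariants. Then $\om((u\act a)b)=\om(a\,(S(u)\act b))$. For $a\in\tilde B$ we have $ab=(a_{(1)}\act b)a_{(2)}$ and $S(a_{(1)})\act a_{(2)}=S^2(a)$, hence
\begin{equation}\label{eq:KMS}
\om(ab)=\om(b\,\sigma(a)),\qquad a,b\in B.
\end{equation}

The action defines a coaction $\vartheta:B\to B\otimes\mathcal O(K_q)$, which is an injective $*$-homomorphism by \eqref{eq:star}.

\begin{Def}
The quantum symmetric space $M$ is the weak closure of $\vartheta(B)$ in $\mathcal B(H)\,\bar\otimes\,L^\infty(K_q)$. We identify $B$ with $\vartheta(B)\subset M$.
\end{Def}

The coproduct of $L^\infty(K_q)$ restricts to an action of $K_q$ on $M$ extending $\vartheta$. The map $\id\otimes h$ restricts to a faithful normal state extending $\om$. So the action is ergodic, and by Boca's theorem \cite{Bo} its isotypic components are finite dimensional. Hence they are the isotypic components of $B$. By normality, \eqref{eq:KMS} holds for $a\in B$ and $b\in M$.

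\begin{lem}\label{lem:moments}
There is a constant $c>0$ such that for all $\la\in P^+$
\[
\om(D_\la)=c\sum_{w\in W^1}\frac{(w\tau)(\la)\,q^{-2(\la+\rho,w\kappa-\rho)}}{\prod_{\al\in R^+\setminus wR_\tau^+}(1-q^{2(\la+\rho,\al)})}.
\]
\end{lem}
\begin{proof}
By \eqref{eq:Z} the matrix $(\id\otimes\om)Z_\la$ is scalar. Taking the trace gives $\om(D_\la)=\chi_\la(t_0)/\Tr\,\pi_\la(K_{2\rho})$. The denominator is a positive constant times $q^{-2(\la+\rho,\rho)}\prod_{\al>0}(1-q^{2(\la+\rho,\al)})$.

In Weyl's formula for $\chi_\la(t_0)$, the term of $wv$, with $w\in W^1$ and $v\in W_\tau$, is
\[
\frac{(w\tau)(\la)\,q^{-2(\la+\rho,wv\kappa)}}{\prod_{\al>0}\big(q^{-(\al,wv\kappa)}-(w\tau)(\al)q^{(\al,wv\kappa)}\big)}.
\]
The factors in this product are odd in $\al$ for $\al\in wR_\tau$, and even otherwise. So the product is $\mathrm{sgn}(v)$ times a positive constant. By the denominator formula for $R_\tau$,
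\[
\sum_{v\in W_\tau}\mathrm{sgn}(v)q^{-2(\la+\rho,wv\kappa)}=q^{-2(\la+\rho,w\kappa)}\prod_{\al\in wR_\tau^+}(1-q^{2(\la+\rho,\al)}).
\]
Combining these expressions proves the lemma.
\end{proof}

For $K=SU(2)$ the right-hand side is a Jackson integral over two geometric progressions on opposite sides of the origin, as for the big $q$-Jacobi polynomials.

\subsection{A minimal projection}

\begin{prop}\label{prop:e}
There is a nonzero joint spectral projection $e\in M$ of the $D_\la$ such that $ebe=\ip{o}{bo}e$ for all $b\in B$.
\end{prop}
\begin{proof}
The $D_\la$ span a commutative $*$-algebra, with $D_\la^\dagger=\tau(\la)^{-2}D_\la$. By the Stone--Weierstrass theorem, their joint distribution in the state $\om$ is determined by the numbers $\om(D_\la)$. Note that $(w\tau)^2=\tau^2$. Expanding the denominators in Lemma \ref{lem:moments}, we see that the distribution is carried by the points
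\[
\la\mapsto(w\tau)(\la)\,q^{-2(\la,w\kappa-\rho-\nu)},\qquad w\in W^1,\ \nu\in Q^+,
\]
and that the point with $w=1$, $\nu=0$ has positive mass. Let $e$ be its spectral projection. Since $w\tau\ne\tau$ for $w\neq1$, the point $\la\mapsto\tau(\la)q^{-2(\la,\kappa-\rho+\al_i)}$ has mass zero. Its spectral projection vanishes, as $\om$ is faithful.

Let $U'\supset\tilde B$ be the algebra generated by the $E_i$, $E_i^*$ and $K_{2\mu}$. For regular $\la$, the elements $E_i\act D_\la$ and $E_i^*\act D_\la$ are nonzero multiples of $E_iD_\la$ and $E_i^*D_\la$. So $U'$ is the localization of $\tilde B$ at the elements $D_\la$, which commute with weight vectors up to powers of $q$.

In the Hilbert space on which $M$ acts, consider the span of the joint eigenspaces on which no $D_\la$ vanishes. The action of $\tilde B$ on this span extends to $U'$, with $E_i^\dagger=E_i^*$. By the first paragraph the $E_i$ kill the range of $e$, and $K_{2\mu}$ acts on that range as it does on $o$. The triangular decomposition of $U'$ now gives the result.
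\end{proof}

So the state $\ip{o}{\cdot\,o}$ is normal, and the representation of $B$ on $H=\overline{Bo}$ extends to $M$. This extension is injective on the weakly closed ideal generated by $e$, and it sends $e$ to the projection onto $\C o$. Since $V=U'o=Bo$, we may identify
\[
\cF=\mathrm{span}\,BeB\subset M
\]
with the span of the operators $\ip{v'}{\cdot\,}v$, where $v,v'\in V$. In particular $\cF$ is a $U$-bimodule, and $U$ acts on it by $\act$. We record that
\begin{equation}\label{eq:e}
E_ie=0=eE_i^*,\qquad u\act e=\eps(u)e\quad(u\in U_J).
\end{equation}

For a finite set $\Gamma\subset P^+$ and $x\in M$, let $x^\Gamma\in B$ be the orthogonal projection of $x$ onto the sum of the corresponding isotypic components, with respect to the inner product $\om(a^\dagger b)$.

\begin{lem}\label{lem:trunc}
For $f\in\cF$ and $u\in U$ we have $(u\act f)^\Gamma=u\act f^\Gamma$.
\end{lem}
\begin{proof}
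By \eqref{eq:KMS} the $D_\la$, and hence $e$, lie in the centralizer of $\om$. So for $a,b\in B$,
\[
\om(aeb)=\om(eb\,\sigma(a)e)=\om(e)\ip{o}{b\,\sigma(a)o}.
\]
This shows that $\om(f)$ is a constant multiple of $\Tr_V(K_{-2\rho}f)$. Since $S^2=\sigma$, we get $\om(u\act f)=\eps(u)\om(f)$ on $\cF$. Together with \eqref{eq:star} this gives $\om(b^\dagger(u\act x))=\om((u^*\act b)^\dagger x)$ for $b\in B$, both when $x\in\cF$ and when $x\in B$. The lemma follows.
\end{proof}

\section{Equivariant bimodules}\label{sec4}
In this section we pass from bimodules over $B$ to unitary $U_q(\g_m)$-modules.

\subsection{Smooth vectors}

\begin{Def}
An equivariant bimodule is an inner product space $\cH_0$ that is a direct sum of copies of the $*$-representations $V_\la$, with the action of $U$ written $\act$, and that is a unital $B$-bimodule such that
\begin{gather}
u\act(a\zeta b)=(u_{(1)}\act a)(u_{(2)}\act\zeta)(u_{(3)}\act b),\label{eq:cov}\\
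\ip{a\zeta}{\zeta'}=\ip{\zeta}{a^\dagger\zeta'},\qquad\ip{\zeta b}{\zeta'}=\ip{\zeta}{\zeta'\sigma(b^\dagger)},\label{eq:adj}
\end{gather}
for $u\in U$, $a,b\in B$ and $\zeta,\zeta'\in\cH_0$.
\end{Def}

The trivial bimodule is $B$ itself, by \eqref{eq:KMS}. Let $\cH$ be the completion of $\cH_0$. Each $u\in U$ is bounded on every isotypic component of $\cH$, and the direct sum of these operators is closed. Let $\cH^\infty$ be the common domain of these closed operators. It carries a $*$-representation of $U$, and $\cH_0$ is dense in it for the seminorms $\|u\act\cdot\,\|$.

\begin{lem}\label{lem:smooth}
The bimodule structure extends to commuting left and right actions of $B+\cF$ on $\cH$ by bounded operators. They preserve $\cH^\infty$, and \eqref{eq:cov} holds for $\zeta\in\cH^\infty$ and $a,b\in B\cup\cF$. Left and right multiplication by $e$ are orthogonal projections.
\end{lem}
\begin{proof}
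For $\zeta,\zeta'\in\cH_0$, the functionals $b\mapsto\ip{\zeta'}{b\zeta}$ and $b\mapsto\ip{\zeta'}{\zeta b}$ vanish on all but finitely many isotypic components of $B$. These components are finite dimensional, so both functionals have the form $\om(b'\,\cdot\,)$ with $b'\in B$, and they are normal. By \eqref{eq:adj}, $\zeta\mapsto b\zeta$ defines a $*$-representation of $B$, and $r(b)\zeta=\zeta\,(K_{-\rho}\act b)$ defines a $*$-antirepresentation. Their vector states extend to positive normal functionals on $M$. So both are bounded and extend normally to $M$. For $f\in\cF$ we put $\zeta f=r(K_\rho\act f)\zeta$. In particular $\zeta e=r(e)\zeta$.

By the form of the two functionals and Lemma \ref{lem:trunc}, the numbers $\ip{\zeta'}{f\zeta}$ and $\ip{\zeta'}{\zeta f}$ do not change when $f$ is replaced by $f^\Gamma$ with $\Gamma$ large. So \eqref{eq:cov} for $f^\Gamma$ and Lemma \ref{lem:trunc} give
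\[
\ip{u^*\act\zeta'}{f\zeta}=\ip{\zeta'}{(u_{(1)}\act f)(u_{(2)}\act\zeta)}.
\]
By density this holds for $\zeta\in\cH^\infty$. It says that $f\zeta\in\cH^\infty$, and that $u$ acts on $f\zeta$ as required. The arguments for right multiplication and for elements of $B$ are the same.
\end{proof}

We define
\[
\sP\zeta=e\zeta e,\qquad\cH_1=\mathrm{span}\,(B+\cF)\cH_0(B+\cF),\qquad\cD=\sP\cH_1.
\]
The operator $\sP$ is an orthogonal projection, and $\cH_1$ is stable under $\sP$ and $U$. By \eqref{eq:e}, the algebra $U_J$ commutes with $\sP$ and acts locally finitely on $\cH_1$.

\subsection{The module of a bimodule}
The next proposition shows that compression by $\sP$ turns the compact real form into the noncompact one.

\begin{prop}\label{prop:module}
There is a representation $\pi$ of $U$ on $\cD$ that makes $\cD$ a unitary $U_q(\g_m)$-module. It agrees with $\act$ on $U_J$, and
\begin{equation}\label{eq:compress}
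\pi(X)\theta=k(\al_i)^{-1}\,\sP(X\act\theta),\qquad X\in\{E_i,E_i^*\},\quad\theta\in\cD.
\end{equation}
If $\Om\in\cH_0$ is $U$-invariant, $f\in e\cF$ and $f'\in\cF e$, then
\begin{equation}\label{eq:spherical}
\pi(u)(f\Om f')=\big(fS(u_{(1)})\big)\,\Om\,\big(u_{(2)}f'\big).
\end{equation}
\end{prop}
\begin{proof}
The algebra $\cF$ has local units. Hence left and right multiplication by $U$ on $\cF$ induce multiplications on $\cH_2=\mathrm{span}\,\cF\cH_0\cF$. On $\cH_2$ we define
\[
\pi(u)\theta=S(u_{(1)})\,(u_{(2)}\act\theta)\,u_{(3)}.
\]
By \eqref{eq:cov} and the antipode identities, $\pi(u)$ commutes with left and right multiplication by $\cF$, and therefore by $U$. Consequently
\[
\pi(u)\pi(u')\theta=S(u'_{(1)})\,\big(\pi(u)(u'_{(2)}\act\theta)\big)\,u'_{(3)}=\pi(uu')\theta,
\]
and $\pi(u)$ preserves $e\cH_2e=\cD$. Formula \eqref{eq:spherical} also follows from \eqref{eq:cov} and the antipode identities.

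For $\theta\in\cD$, left and right multiplication by $K_\mu$ are both multiplication by $k(\mu)$. So $\pi(K_\mu)\theta=K_\mu\act\theta$. For $X\in\{E_i,E_i^*\}$, \eqref{eq:coprod} gives
\[
\pi(X)\theta=-K_i^{-1}X\theta+K_i^{-1}(X\act\theta)+K_i^{-1}(K_i\act\theta)X.
\]
We apply $\sP$ and use $eXe=0$ to obtain \eqref{eq:compress}. Finally $k(\al_i)/\overline{k(\al_i)}=\tau(\al_i)$, so \eqref{eq:compress} shows that $\pi(E_i)^\dagger=\tau(\al_i)\pi(E_i^*)$.
\end{proof}

\subsection{Self-adjointness}

\begin{prop}\label{prop:sa}
For the module $\cD$ of an equivariant bimodule, $L$ is essentially self-adjoint on $\Pi\cD$.
\end{prop}
\begin{proof}
We also write $\Pi$ for the projection onto the $U_J$-invariant vectors of $\cH$. It preserves $\cH_0$ and $\cH_1$, and it commutes with $\sP$. On $\Pi\cH_1$ we define $A\theta=\Pi(E_m^*E_m\act\theta)$. This operator is symmetric. It is essentially self-adjoint already on $\Pi\cH_0$, where it is an orthogonal direct sum of bounded operators.

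Let $\theta\in\Pi\cH_1$. Since $\theta$ has weight zero,
\[
q_m^2\|E_m^*\act\theta\|^2=\|E_m\act\theta\|^2=\ip{\theta}{A\theta}.
\]
We expand $E_m\act(e\theta e)$ and $E_m^*E_m\act(e\theta e)$ with \eqref{eq:cov} and \eqref{eq:coprod}, using $K_m\act e=e$. In the first expansion, each term other than $\sP(E_m\act\theta)$ has the form $f\theta f'$ with fixed $f,f'\in\cF$. In the second, each term other than $\sP(E_m^*E_m\act\theta)$ has the form $f(u\act\theta)f'$ with $u\in\{1,E_m,E_m^*\}$. So there is a constant $C$ with
\begin{align}
\|E_m\act\sP\theta-\sP(E_m\act\theta)\|&\le C\|\theta\|,\label{eq:comm1}\\
\|[A,\sP]\theta\|&\le C\big(\|\theta\|+\ip{\theta}{A\theta}^{1/2}\big).\label{eq:comm2}
\end{align}
By \eqref{eq:comm1} we have $\ip{\sP\theta}{A\sP\theta}^{1/2}\le\ip{\theta}{A\theta}^{1/2}+C\|\theta\|$. Hence the symmetric operator
\[
A'=[[A,\sP],\sP]=\sP A(1-\sP)+(1-\sP)A\sP
\]
satisfies an estimate of the form \eqref{eq:comm2}. So $A'$ is $A$-bounded with relative bound zero. By the Kato--Rellich theorem, $A-A'$ is essentially self-adjoint on $\Pi\cH_1$. It commutes with $\sP$, so its restriction $\sP A\sP$ is essentially self-adjoint on $\Pi\cD$.

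For $\theta\in\Pi\cD$, \eqref{eq:compress} gives
\[
\ip{\theta}{A\theta}-|q_mk(\al_m)|^2\ip{\theta}{L\theta}=\|(1-\sP)(E_m\act\theta)\|^2.
\]
By \eqref{eq:comm1} this form is bounded. So a nonzero multiple of $L$ differs from $\sP A\sP$ by a bounded symmetric operator, and the proposition follows.
\end{proof}

\section{Property (T)}\label{sec5}

\subsection{Central vectors}
Let $\cH_0$ be an equivariant bimodule. Let $\cH^U$ be the closed subspace of invariant vectors of $\cH$, and let $\zeta\mapsto\zeta^U$ be the orthogonal projection onto it. We define
\[
\mathcal Z=\{\Om\in\cH^U\mid b\Om=\Om b\text{ for all }b\in B\}.
\]
A nonzero vector in $\mathcal Z$ generates a copy of the trivial bimodule.

For $\Om\in\cH^U$ the map $a\otimes b\mapsto a\Om b$ is $U$-linear, so it commutes with the projections onto the invariants. In particular $(b\Om)^U=(\Om b)^U=\om(b)\Om$. With \eqref{eq:adj} and \eqref{eq:KMS} this gives
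\begin{equation}\label{eq:norms}
\|b\Om\|^2=\|\Om b\|^2=\om(b^\dagger b)\|\Om\|^2,\qquad b\in B.
\end{equation}
By normality \eqref{eq:norms} also holds for $b=e$, and $e\Om=\Om e$ for $\Om\in\mathcal Z$. Here we use that $e$ is a bounded strong limit of polynomials in the $D_\la$, and that these are fixed by $K_\rho\act$.

\begin{lem}\label{lem:kernel}
If $\eta$ lies in the kernel of the closure $\overline L$ of $L$, then $\eta^U\in\mathcal Z$.
\end{lem}
\begin{proof}
There are $\theta_n\in\Pi\cD$ with $\theta_n\to\eta$ and $L\theta_n\to0$. Then $x_m\theta_n\to0$ and $y_m\theta_n\to0$. It follows that
\[
\ip{\eta}{\pi(u)\theta}=\eps(u)\ip{\eta}{\theta},\qquad\theta\in\cD,
\]
first for the generators $u$ of $U$, and then for all $u$.

Let $\Om\in\cH_0$ be invariant, and put $\beta(f,f')=\ip{\eta}{f\Om f'}$ for $f\in e\cF$ and $f'\in\cF e$. By \eqref{eq:spherical} we have $\beta(fS(u_{(1)}),u_{(2)}f')=\eps(u)\beta(f,f')$. Therefore
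\[
\beta(f,uf')=\beta(fu_{(1)}S(u_{(2)}),u_{(3)}f')=\beta(fu,f').
\]
Taking $u=K_\mu$ shows that $\beta(f,e)=\ip{o}{fo}\beta(e,e)$. As $\cF e=Ue$, we obtain $\beta(f,f')=\ip{o}{ff'o}\beta(e,e)$. Since $\eta=e\eta e$, this means that
\begin{equation}\label{eq:eta}
\ip{\eta}{a\Om b}=\ip{o}{abo}\,\ip{\eta}{\Om},\qquad a,b\in B.
\end{equation}
By continuity \eqref{eq:eta} holds for all $\Om\in\cH^U$.

Now take $\Om=\eta^U$ and $b\in B$. Let $\sum_la_l\otimes b_l$ be the invariant component of $b^\dagger\otimes b$. Then $\sum_la_lb_l=\om(b^\dagger b)1$, and \eqref{eq:eta} gives
\[
\ip{b\Om}{\Om b}=\ip{\eta}{(b^\dagger\Om b)^U}=\sum_l\ip{\eta}{a_l\Om b_l}=\om(b^\dagger b)\|\Om\|^2.
\]
Comparing with \eqref{eq:norms}, we find $b\Om=\Om b$.
\end{proof}

We can now show that an almost central invariant vector is close to a central one. It suffices to test this on the single projection $e$.

\begin{thm}\label{thm:T}
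Let $m$ be admissible. There is a constant $C$, depending only on $\g$, $m$, $q$ and $\kappa$, such that for every equivariant bimodule
\[
\mathrm{dist}(\Om,\mathcal Z)\le C\,\|e\Om-\Om e\|,\qquad\Om\in\cH^U.
\]
\end{thm}
\begin{proof}
By Theorem \ref{thm:gap} and Proposition \ref{prop:sa}, $\overline L$ is self-adjoint with spectrum in $\{0\}\cup[\delta,\infty)$. First let $\Om\in\cH_0$ be invariant. Then $e\Om e\in\Pi\cD$, and by \eqref{eq:spherical} and \eqref{eq:e},
\[
\pi(E_m)(e\Om e)=-k(\al_m)^{-1}(eE_m)\,\Om e=k(\al_m)^{-1}(eE_m)(e\Om-\Om e).
\]
The element $eE_m\in\cF$ is bounded. So the spectral theorem gives
\begin{equation}\label{eq:dist}
\mathrm{dist}(e\Om e,\ker\overline L)\le\delta^{-1/2}\|x_m(e\Om e)\|\le C_1\|e\Om-\Om e\|,
\end{equation}
with $C_1$ independent of the bimodule. By continuity, the inequality between the outer terms holds for all $\Om\in\cH^U$.

Subtracting a vector in $\mathcal Z$ changes neither side of the inequality in the theorem, so we may assume $\Om\perp\mathcal Z$. For $\eta\in\ker\overline L$, Lemma \ref{lem:kernel} then gives
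\[
\ip{\eta}{e\Om e}=\ip{\eta}{\Om}=\ip{\eta^U}{\Om}=0.
\]
So the left-hand side of \eqref{eq:dist} equals $\|e\Om e\|$, and
\[
\om(e)^{1/2}\|\Om\|=\|e\Om\|\le\|e\Om e\|+\|e(e\Om-\Om e)\|\le(C_1+1)\|e\Om-\Om e\|.
\]
Since $\om(e)>0$, this proves the theorem.
\end{proof}

\subsection{Completely positive maps}
By a Markov operator we mean a normal unital completely positive map on $M$. It is called equivariant if it commutes with the action of $K_q$. By Lemma \ref{lem:nodes}, the following theorem applies to every noncompact simple real form of equal rank other than $\mathfrak{so}(2n,1)$ and $\mathfrak{su}(n,1)$.

\begin{thm}\label{thm:cp}
Let $m$ be admissible and $0<q<1$. There is a constant $C'$ such that every equivariant Markov operator $\Phi$ on $M$ can be written as
\[
\Phi=(1-s)\,\id+\Psi,\qquad0\le s\le C'\big(1-\ip{o}{\Phi(e)o}\big),
\]
with $\Psi$ completely positive and $\Psi(1)=s1$. In particular,
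\[
\|\Phi-\id\|_{cb}\le2C'\,\|e-e\Phi(e)e\|.
\]
\end{thm}
\begin{proof}
The map $\Phi$ preserves the isotypic components, so it restricts to a $U$-linear map on $B$. We equip $B\otimes B$ with the positive semidefinite form
\[
\ip{a\otimes b}{a'\otimes b'}=\om\big(b^\dagger\Phi(a^\dagger a')b'\big),
\]
and we divide out the null space. The tensor product action of $U$ is a $*$-representation, by \eqref{eq:star} and the invariance of $\om$. The identities \eqref{eq:adj} follow from \eqref{eq:KMS}. So we have an equivariant bimodule, with the invariant unit vector $\Om=1\otimes1$. By \eqref{eq:norms} and normality,
\[
\|e\Om-\Om e\|^2=2\om(e)-2\om(e\Phi(e))=2\om(e)\big(1-\ip{o}{\Phi(e)o}\big).
\]

Write $\Om=\Om_0+\Om_1$ with $\Om_0\in\mathcal Z$ and $\Om_1\perp\mathcal Z$, and put $s=\|\Om_1\|^2$. Theorem \ref{thm:T} gives the bound on $s$, with $C'=2\om(e)C^2$. We have $B\Om_0B=B\Om_0$, which is orthogonal to $\Om_1$ because $(b\Om_0)^U=\om(b)\Om_0$. By \eqref{eq:adj} it is then orthogonal to $B\Om_1B$. So $\Psi=\Phi-(1-s)\id$ satisfies
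\[
\om\big(b^\dagger\Psi(a^\dagger a')b'\big)=\ip{a\Om_1b}{a'\Om_1b'},\qquad a,a',b,b'\in B.
\]
Since $\om$ is faithful, $\Psi$ is normal and $B$ is weakly dense, $\Psi$ is completely positive. Its completely bounded norm is $\|\Psi(1)\|=s$. Finally $e\Phi(e)e=\ip{o}{\Phi(e)o}e$, which gives the last inequality.
\end{proof}

\begin{cor}\label{cor:semigroup}
Let $m$ be admissible. If a net of equivariant Markov operators on $M$ converges to the identity pointwise in the $\sigma$-weak topology, then it converges in completely bounded norm. Every pointwise $\sigma$-weakly continuous semigroup of equivariant Markov operators on $M$ has a bounded generator.
\end{cor}
\begin{proof}
The state $\ip{o}{\cdot\,o}$ is normal, so the first statement follows from Theorem \ref{thm:cp}. It implies that such a semigroup is norm continuous.
\end{proof}

\begin{rem}
(a) On the classical compact symmetric space the heat semigroup is equivariant and has an unbounded generator. Corollary \ref{cor:semigroup} shows that no such semigroup exists for any $q<1$.

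(b) Admissibility is used only in Section \ref{sec2}, and its two conditions correspond to the two classical exceptions. The condition $a_{mj}\ge-1$, needed in Proposition \ref{prop:elliptic}, excludes $\mathfrak{so}(2n,1)$. The root $\mu$, needed in Theorem \ref{thm:gap}, does not exist for $\mathfrak{su}(n,1)$.
\end{rem}

\appendix
\section{}
In this appendix we prove Proposition \ref{prop:unitary}. We compare the signatures of Verma modules whose parameters differ by a simple reflection. As in the theory of dynamical Weyl groups, the comparison is made at integral points and then continued algebraically.

\subsection{Reflection of signatures}
The elements $E_i$, $E_i^*$ and $K_i^{\pm2}$ generate a $*$-subalgebra of $U$, in which
\begin{equation}\label{eq:boson}
E_iE_j^*-q^{-(\al_i,\al_j)}E_j^*E_i=\delta_{ij}\frac{1-K_i^2}{q_i^{-1}-q_i}.
\end{equation}
For $t\in\mathrm{Hom}(Q,\R^\times)$ let $\mathcal M(t)$ be the Verma module of this algebra with highest weight vector $v_t$, where $K_i^{-2}v_t=q_i^2t(\al_i)v_t$. It has a unique invariant Hermitian form with $\ip{v_t}{v_t}=1$. We grade $\mathcal M(t)$ by depth $\nu\in Q^+$, giving $E_i^*$ depth $\al_i$. Let $n_t(\nu)$ be the number of negative squares of the form at depth $\nu$, and put $n_t(\nu)=0$ for $\nu\notin Q^+$.

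\begin{lem}\label{lem:reflect}
\textnormal{(a)} If $t(\al_i)=q_i^{-2}$, then $n_t(\nu)=n_t(s_i\nu)$.

\textnormal{(b)} If $t(\al_i)<0$, then $n_t(\nu)-n_t(\nu-\al_i)=n_{s_it}(s_i\nu)-n_{s_it}(s_i\nu-\al_i)$.
\end{lem}
\begin{proof}
Let $U_i$ be generated by $E_i$, $E_i^*$ and all $K_j^{\pm2}$, and let $N(t)=U_iv_t$. From \eqref{eq:boson} we find that $\ip{E_i^{*p}v_t}{E_i^{*p}v_t}$ is a positive multiple of
\[
\prod_{l=1}^p\big(1-t(\al_i)^{-1}q_i^{-2l}\big).
\]
So the form on $N(t)$ is positive definite if $t(\al_i)<0$. If $t(\al_i)=q_i^{-2p}$ for an integer $p\ge1$, then $N(t)$ contains $N(s_it)$, generated at depth $p\al_i$, and the quotient is $p$-dimensional.

Put $d=\sum_{j\ne i}\nu_j$; we may assume $d\ge0$. Let $Y$ be the span of all products of $d$ elements of the form $E_i^{*l}\act E_j^*$ with $j\neq i$. By the Serre relations, $Y$ is a finite dimensional module for $E_i$, $F_i$ and the $K_\mu$ under $\act$. We give it an invariant inner product, and we let $U_i$ act on $Y\otimes N(t)$ through $\Delta$. The map
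\[
Y\otimes N(t)\to\mathcal M(t),\qquad y\otimes v\mapsto yv,
\]
is $U_i$-linear. Moving all factors $E_i^*$ to the right shows that it is surjective at all depths in $\nu+\mathbb Z\al_i$.

For $y,y'\in Y$, the triangular decomposition shows that $y^*y'$ acts on $N(t)$ as an element of $U_i$ that does not depend on $t$. Hence the form on $\mathcal M(t)$ pulls back to $\ip{\cdot\,}{G\,\cdot}$, where $\ip{\cdot\,}{\cdot}$ is the tensor product form and $G\in\mathrm{End}(Y)\otimes U_i$ does not depend on $t$. Both forms are invariant, so $G$ commutes with $U_i$ when $t(\al_i)<0$. In the basis $y\otimes E_i^{*l}v_t$ all matrix entries are Laurent polynomials in $t$, so $G$ commutes with $U_i$ for every $t$.

In case (a), the vector $E_i^*v_t$ lies in the radical, and the pulled back form descends to $Y\otimes\C=Y$. There it is given by an operator that commutes with $E_i$ and $E_i^*$. This operator has the same eigenvalues at depths $\nu$ and $s_i\nu$, which proves (a).

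For (b), fix an integer $r\ge0$. Let $g_t(\nu)$ be the trace of $G^r$ on $Y\otimes N(t)$ at depth $\nu$, and put $f_t(\nu)=g_t(\nu)-g_t(\nu-\al_i)$. The operator $E_i^*$ is injective on $Y\otimes N(t)$. So $f_t(\nu)$ is the trace of $G^r$ on the cokernel of $E_i^*$ at depth $\nu$. This cokernel has the dimension of $Y$ at depth $\nu$, so $f_t$ is supported on a finite set independent of $t$. We claim that
\begin{equation}\label{eq:traces}
f_t(\nu)=f_{s_it}(s_i\nu).
\end{equation}

Both sides are Laurent polynomials in $t$, so we may assume that $t(\al_i)=q_i^{-2p}$ with $p$ a large integer. On the finite dimensional quotient $Y\otimes\big(N(t)/N(s_it)\big)$, the trace of $G^r$ at depth $\nu$ is
\[
\bar g(\nu)=g_t(\nu)-g_{s_it}(\nu-p\al_i).
\]
By the representation theory of $U_{q_i}(\mathfrak{sl}_2)$, we have $\bar g(\nu)=\bar g(s_i\nu+(p-1)\al_i)$. Subtracting the same identity for $\nu-\al_i$ gives
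\[
f_t(\nu)-f_{s_it}(\nu-p\al_i)=f_{s_it}(s_i\nu)-f_t(s_i\nu+p\al_i).
\]
For large $p$ the second term on each side vanishes, and \eqref{eq:traces} follows.

Now let $t(\al_i)<0$, so that also $(s_it)(\al_i)<0$. Both tensor product forms are positive definite. Hence $n_t(\nu)-n_t(\nu-\al_i)$ is the number of negative eigenvalues of $G$ on the cokernel at depth $\nu$, and similarly for $s_it$ and $s_i\nu$. By \eqref{eq:traces} the two lists of eigenvalues have the same power sums, so they coincide. This proves (b).
\end{proof}

\subsection{Proof of Proposition \ref{prop:unitary}}
We show that $n_t(\nu)=0$ for all $t=wt_0|_Q$ with $w\in W^1$, by induction on the height of $\nu\in Q^+$. The case $\nu=0$ is clear. If $\nu\ne0$, there is an $i$ with $(\nu,\al_i)>0$, and then $s_i\nu$ has smaller height than $\nu$.

If $w^{-1}\al_i\in R_\tau$, then $w^{-1}\al_i$ is a simple root of $R_\tau^+$, because $wR_\tau^+\subset R^+$. So $t(\al_i)=q_i^{-2}$ by the choice of $\kappa$, and Lemma \ref{lem:reflect}(a) gives $n_t(\nu)=0$.

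If $w^{-1}\al_i\notin R_\tau$, then $t(\al_i)<0$ and $s_iw\in W^1$. Lemma \ref{lem:reflect}(b) expresses $n_t(\nu)$ through three terms that vanish by the induction hypothesis.

So the form on $\mathcal M(t_0|_Q)$ is positive semidefinite, and its quotient by the radical is $V$. The weight spaces of $V$ are orthogonal, and $K_\mu$ acts on each of them by a positive multiple of $k(\mu)$. Since $\overline{k(\mu)}=\tau(\mu)k(\mu)$, we have $K_\mu^\dagger=\tau(\mu)K_\mu$. \qed

\end{document}
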